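\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rr}{\mathbb{R}^{r}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{A Short Proof of the Information Consistency Criteria for Conjugate Priors and Their Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bayes factor is information consistent when an arbitrarily large observed effect produces arbitrarily strong evidence. Mulder, Berger, Pe\~na and Bayarri showed that conjugate priors in the normal linear model typically lack this property, and that scale mixtures recover it when a certain moment of the mixing distribution is infinite. We derive their criteria, for both precise and one-sided hypotheses, from a single estimate of the marginal likelihood. Its proof consists of one substitution and the triangle inequality. The estimate gives the order of the Bayes factor for every mixing distribution and removes a sign assumption from the one-sided criterion. It also shows that this criterion can fail when coefficients diverge at different rates, and it gives the necessary and sufficient condition for that case.
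\end{abstract}

\section{Introduction}
Suppose that the sample size and the residuals of a regression are held fixed while the estimated effect grows. One would expect the Bayes factor $B_{10}$ against the hypothesis of no effect to grow without bound. If it does not, it is said to be \emph{information inconsistent}.

\begin{example}
Let $y_1,\dots,y_n$ be independent $N(\theta,\sigma^2)$ variables, and test $\theta=0$ using the prior $\sigma^{-2}$ for the variance and $\theta\mid\sigma^2\sim N(0,g\sigma^2/n)$ under the alternative. In terms of the $t$ statistic,
\[
B_{10}=(1+g)^{-1/2}\left(\frac{n-1+t^2}{n-1+t^2/(1+g)}\right)^{n/2}.
\]
Put $G=\sqrt{1+g}$. For $|t|\ge1$, this is $G^{-1}\min\{G,|t|\}^n$ up to factors depending only on $n$. The evidence therefore stops growing when $|t|$ reaches $G$. After averaging over $g$, it is unbounded exactly when $G^{n-1}$ has infinite mean.
\end{example}

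The link with infinite moments goes back to \citet{Jeffreys}; see \citet{Gronau} for the $t$-test. \citet[Theorem 2]{Liang} proved that an infinite moment suffices for mixtures of $g$-priors, and \citet{Porwal} gave a sufficient condition for block $g$-priors. The general theory is due to \citet{MBPB}, henceforth MBPB.\footnote{Statement numbers and comments refer to the arXiv text. We have not compared it with the later journal version (\emph{TEST}, 2021).} They allow any prior covariance matrix, different variance priors under the two hypotheses, and one-sided tests. Their main result, spread over several lemmas, is that conjugate priors are typically inconsistent, that the consistency of a scale mixture is governed by the moment in \eqref{mu} below, and that adaptive priors are consistent. Their proofs for mixtures use Fatou's lemma case by case, a transformation and a summation theorem for the hypergeometric function, and a separate long argument with Student tail bounds for the one-sided test.

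Our aim is to show that the general problem is hardly more difficult than the example. We borrow from MBPB (their Lemma 10) the idea of bounding quadratic forms by their extreme eigenvalues. The difference is that we do this \emph{before} integrating over the tested coefficients, and then integrate directly over the hypothesis. Precise and one-sided tests become the same short calculation (Lemma \ref{key}), and the criteria can be read off from one monotone function. All nine lemmas of MBPB are covered, and none is used. Their Lemma 1 is in Section \ref{conj}, and our Lemmas 2--9 have the numbers of their counterparts. One of these needs a real correction: on its widest reading, the one-sided criterion is false for two or more coefficients (Example \ref{counter}).

Section \ref{model} introduces the model and the basic estimate. Sections \ref{precise}, \ref{onesided} and \ref{multiple} apply it to precise, one-sided and multiple tests, and Section \ref{concl} concludes. Proofs are in the appendices.

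\section{The Linear Model and Its Marginal Likelihood}\label{model}
We work with
\[
y=X_\theta\theta+X_\gamma\gamma+\epsilon,\qquad \epsilon\sim N_n(0,\sigma^2\Sigma),
\]
where $\theta\in\Rr$ is tested and $\gamma\in\mathbb{R}^{r_2}$ is a nuisance parameter. The matrix $\Sigma$ is known and positive definite, the design has full column rank, $r\ge1$ and $n>r+r_2$. A linear change of parameters brings any test of linear restrictions to this form, with $X_\theta'\Sigma^{-1}X_\gamma=0$. Let $\hth$ be the generalized least squares estimate and $s_y^2>0$ the residual sum of squares. Write $\I=X_\theta'\Sigma^{-1}X_\theta$ and $\|x\|^2=x'\I x$, and let $|x|$ be the Euclidean norm.

The prior is flat in $\gamma$, and
\[
\theta\mid g,\sigma^2\sim N_r(0,g\sigma^2\Omega),\qquad
p(\sigma^2)\propto(\sigma^2)^{-\nu_1/2-1}e^{-\nu_1s_1^2/(2\sigma^2)},\qquad g\sim\pi .
\]
Here $\Omega$ is positive definite, $\nu_1\ge0$, and $\pi$ is any probability distribution on $(0,\infty)$. The conjugate prior is the case $g=1$. We abbreviate
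\[
m=n-r_2+\nu_1,\qquad S=\nu_1s_1^2+s_y^2,\qquad R=|\hth|,\qquad G=\sqrt{1+g}.
\]
Integration over $\gamma$ leaves a likelihood proportional to
\begin{equation}\label{lik}
\sigma^{-(n-r_2)}\exp\{-(s_y^2+\|\theta-\hth\|^2)/(2\sigma^2)\}.
\end{equation}
Multiply by the prior and integrate over $\sigma^2$. Given $g$, the contribution of a set $C$ of values of $\theta$ to the marginal likelihood is then a fixed constant times
\begin{equation}\label{Mg}
M_g(C)=g^{-r/2}\int_C\left(S+\|\theta-\hth\|^2+\theta'\Omega^{-1}\theta/g\right)^{-(m+r)/2}\dd\theta .
\end{equation}
The sets we need are $\Rr$, the orthant $\Theta_-=\{\theta\le0\}$, and its complement $\Theta_+$.

We write $a\lesssim b$ if $a/b$ is bounded by a constant that does not depend on $\hth$ or $g$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\begin{lemma}\label{key}
Let $C$ be $\Rr$, $\Theta_-$ or $\Theta_+$, and let $d_C$ be the Euclidean distance from $\hth$ to $C$. Then
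\[
M_g(C)\asymp G^{-r}\max\{\sqrt S,\;d_C,\;R/G\}^{-m},
\]
with constants depending only on $m$, $r$, $\I$ and $\Omega$.
\end{lemma}
\noindent\textit{Proof:} See Appendix \ref{appA}.

\medskip
As in MBPB, limits are taken in $\hth$ with $s_y^2$ held fixed, so $\sqrt S$ may be replaced by $1$. Averaging Lemma \ref{key} over $g$ gives, for $R\ge1$,
\begin{equation}\label{M}
M(C):=\int M_g(C)\,\pi(\mathrm{d}g)\asymp R^{-m}\,\Psi\!\left(\frac{R}{\max\{1,d_C\}}\right),
\end{equation}
where
\[
\Psi(t)=\int G^{-r}\min\{G,t\}^m\,\pi(\mathrm{d}g),\qquad t\ge1 .
\]
The function $\Psi$ is positive, finite and nondecreasing. By monotone convergence, its limit at infinity is
\begin{equation}\label{mu}
\mu=\int(1+g)^{(n-r-r_2+\nu_1)/2}\,\pi(\mathrm{d}g)\in(0,\infty].
\end{equation}

\section{Testing a Precise Hypothesis}\label{precise}
We first test $H_0:\theta=0$ against $H_1:\theta\ne0$.

\begin{definition}
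The Bayes factor is information consistent if $B_{10}\to\infty$ as $R\to\infty$. Equivalently, it is bounded along no sequence with $R\to\infty$.
\end{definition}

Under $H_0$ the variance prior has its own parameters $\nu_0$ and $s_0^2$. Put $m_0=n-r_2+\nu_0$ and $S_0=\nu_0s_0^2+s_y^2$. By \eqref{lik}, the marginal likelihood of $H_0$ is proportional to $(S_0+\|\hth\|^2)^{-m_0/2}$, which is of order $R^{-m_0}$ for $R\ge1$. Taking $C=\Rr$ in \eqref{M}, we obtain
\begin{equation}\label{Bprecise}
\boxed{\,B_{10}\asymp R^{\nu_0-\nu_1}\,\Psi(R)\,}\qquad(R\ge1).
\end{equation}

\subsection{Conjugate priors}\label{conj}
For $g=1$ we have $\Psi\asymp1$. Hence $B_{10}$ tends to $0$ if $\nu_0<\nu_1$, stays bounded if $\nu_0=\nu_1$, and tends to $\infty$ if $\nu_0>\nu_1$.

\begin{remark}
The explicit bound in Lemma 1 of MBPB comes from completing the square in \eqref{Mg}. This gives, with a constant $C_1$,
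\[
B_{10}=C_1\,(S_0+\hth'\I\hth)^{m_0/2}\left(S+\hth'(\I^{-1}+\Omega)^{-1}\hth\right)^{-m/2}.
\]
The largest ratio of the two quadratic forms is $1+\lambda_{\max}$, where $\lambda_{\max}$ is the largest eigenvalue of $\I\Omega$. So $\limsup B_{10}=C_1(1+\lambda_{\max})^{m/2}$ when $\nu_0=\nu_1$.
\end{remark}

\subsection{Scale mixtures}
Since $\Psi$ increases from $\Psi(1)>0$ to $\mu$, the next lemma is immediate from \eqref{Bprecise}.

\begin{lemma}\label{mix}
If $\nu_0>\nu_1$, every $\pi$ gives information consistency. If $\nu_0=\nu_1$, consistency holds if and only if $\mu=\infty$. If $\nu_0<\nu_1$, it holds if and only if $\Psi(t)/t^{\nu_1-\nu_0}\to\infty$, and this requires $\mu=\infty$.
\end{lemma}

In the last case MBPB give the necessary condition $\mu=\infty$, together with the following test for polynomial tails.

\begin{lemma}\label{tail}
Let $\nu_0<\nu_1$, let $\pi$ have a density $\pi(g)$, and let $\alpha>1$. Put $\alpha_0=(n-r-r_2+\nu_0)/2+1$.
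\begin{enumerate}
\item If $\pi(g)\gtrsim g^{-\alpha}$ for large $g$ and $\alpha<\alpha_0$, then $B_{10}$ is information consistent.
\item If $\pi(g)\lesssim g^{-\alpha}$ for large $g$ and $\alpha\ge\alpha_0$, then $B_{10}$ is bounded, and so is information inconsistent.
\end{enumerate}
\end{lemma}
\noindent\textit{Proof:} See Appendix \ref{appB}.

\subsection{Independence priors}
For completeness we include the semi-conjugate prior, under which $\theta\sim N_r(0,\Omega)$ independently of $\sigma^2$.

\begin{lemma}\label{ind}
Under this prior, as $R\to\infty$, $B_{10}$ tends to $0$ if $\nu_0<\nu_1$ and to $\infty$ if $\nu_0>\nu_1$. If $\nu_0=\nu_1$ it tends to a positive constant, which is $1$ when the two variance priors coincide.
\end{lemma}
\noindent\textit{Proof:} See Appendix \ref{appC}.

\subsection{Adaptive priors}
Instead of averaging over $g$, one may select it from the data.

\begin{lemma}\label{adapt}
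For all $\nu_0$ and $\nu_1$, the Bayes factor maximized over $g>0$ is information consistent.
\end{lemma}
\noindent\textit{Proof:} See Appendix \ref{appD}.

\section{Testing a One-Sided Hypothesis}\label{onesided}
Now let $H_0:\theta\in\Theta_-$ and $H_1:\theta\in\Theta_+$, each with the prior of Section \ref{model} truncated to the hypothesis. Both sets are cones, so their prior probabilities $P_-,P_+\in(0,1)$ do not depend on $g$ or $\sigma^2$. Thus
\[
B_{10}=\frac{M(\Theta_+)/P_+}{M(\Theta_-)/P_-}.
\]
Let $B$ be the Bayes factor in favor of the hypothesis containing $\hth$, and let $d$ be the distance from $\hth$ to the other hypothesis. Explicitly, $d^2=\sum_i\max\{\hth_i,0\}^2$ if $\hth\in\Theta_+$, and $d=\min_i|\hth_i|$ if $\hth\in\Theta_-$. Always $d\le R$. Applying \eqref{M} to both sets gives
\begin{equation}\label{Bone}
\boxed{\,B\asymp\frac{\Psi(R)}{\Psi(R/d)}\,}\qquad(d\ge1).
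\end{equation}

\begin{definition}
A sequence of estimates is \emph{decisive} if some coordinate tends to $+\infty$ or all coordinates tend to $-\infty$; in either case $d\to\infty$. It is \emph{regular} if, in addition, $\liminf d/R>0$. The test is information consistent along a decisive sequence if $B\to\infty$.
\end{definition}

Every decisive sequence is regular when $r=1$. In any dimension, so is every decisive sequence that lies on a ray $\hth=kv$, $k\to\infty$.

\subsection{Conjugate priors}
\begin{lemma}\label{conjone}
For $g=1$, $P(\theta\le0\mid y)$ is bounded away from $0$ and $1$ uniformly in $y$, so the test is information inconsistent. If $\hth=kv$ with $v\ne0$ and $k\to\infty$, this probability tends to $P(\xi\le0)$. Here $\xi$ is multivariate Student with $m$ degrees of freedom, scale matrix $V=(\I+\Omega^{-1})^{-1}$ and location $\sqrt{m/q}\,V\I v$, where $q=v'(\I^{-1}+\Omega)^{-1}v$.
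\end{lemma}
\noindent\textit{Proof:} See Appendix \ref{appE}.

\subsection{Scale mixtures}
Formula \eqref{Bone} decides consistency along each individual sequence. In particular, it yields the following.

\begin{lemma}\label{mixone}
Let $\Omega$ and $\pi$ be arbitrary.
\begin{enumerate}
\item If $\mu<\infty$, the test is inconsistent along every decisive sequence. If $\mu=\infty$, it is consistent along every regular one.
\item For $r\ge2$, the test is consistent along all decisive sequences if and only if there is an $L>1$ such that
\begin{equation}\label{doubling}
\Psi(Lt)\ge2\Psi(t)\quad\text{for all }t\ge1 .
\end{equation}
This holds if $\pi(g)\asymp g^{-\alpha}$ for large $g$, with $1<\alpha<(m-r)/2+1$.
\end{enumerate}
\end{lemma}
\noindent\textit{Proof:} See Appendix \ref{appF}.

\medskip
Condition \eqref{doubling} is a form of the positive increase property from the theory of regular variation \citep{BGT}.

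Lemma 7 of MBPB asserts that $\mu=\infty$ is necessary and sufficient, under an assumption on the signs of $w=E(\theta\mid g,y)$. Part 1 needs no such assumption. However, their definition of consistency does not mention regularity, and without it sufficiency is false, even under the sign assumption.

\begin{example}\label{counter}
Take $r\ge2$, $\nu_1=0$, $n=r+r_2+1$, $\Omega=\I^{-1}$ and the hyper-$g$ density $\pi(g)=\frac12(1+g)^{-3/2}$. Then $w=g\hth/(1+g)$ has the signs of $\hth$, so the sign assumption holds. By \eqref{Psialpha} in Appendix \ref{appB}, $\Psi(t)\asymp1+\log t$, so $\mu=\infty$. For $\hth=(k,-k^2,0,\dots,0)'$ we have $d=k$ and $R\asymp k^2$, and \eqref{Bone} gives
\[
B_{10}\asymp\frac{1+2\log k}{1+\log k}.
\]
This is bounded although $\hth_1\to+\infty$. The same happens for the prior of \citet{ZS}, whose mixing density has the same tail.
\end{example}

\begin{remark}
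The proof of sufficiency in Appendix F of MBPB treats the factor $|w_j|/|w|$ as bounded away from zero for the relevant coordinates $j$. Since $w\to\hth$ as $g\to\infty$, such a bound forces the sequence to be regular. Part 1 therefore covers all sequences to which that argument applies. Other anomalies of a common $g$, when one coefficient dwarfs the rest, were found by \citet{Som}.
\end{remark}

\subsection{Independence priors}
\begin{lemma}\label{indone}
Under the truncated semi-conjugate prior, $B_{10}\to1$ as $R\to\infty$.
\end{lemma}
\noindent\textit{Proof:} See Appendix \ref{appC}.

\medskip
This is the limit described in the text of MBPB. The display in their Lemma 8 has an extra factor $P_-/P_+$, because the prior odds are divided out twice.

\subsection{Adaptive priors}
\begin{lemma}\label{adaptone}
For every $\Omega$, the supremum of $B$ over $g>0$ tends to $\infty$ along every decisive sequence.
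\end{lemma}
\noindent\textit{Proof:} See Appendix \ref{appD}.

\medskip
The proof works for any choice $g\ge R^2-1$, and so also covers the limit $g\to\infty$ proposed by \citet{Mulder}.

\section{Testing Multiple Hypotheses}\label{multiple}
Finally, compare the three hypotheses $\theta=0$, $\theta\in\Theta_-\setminus\{0\}$ and $\theta\in\Theta_+$. Consistency now means that the hypothesis containing $\hth$ is favored without bound over both of its rivals. By \eqref{M}, its Bayes factor against $\theta=0$ has the order in \eqref{Bprecise}. Its Bayes factor against the remaining hypothesis has the order in \eqref{Bone}.

Conjugate and semi-conjugate priors thus always fail, by Lemmas \ref{conjone} and \ref{indone}. A scale mixture is consistent along regular sequences if and only if $\mu=\infty$ when $\nu_0\ge\nu_1$, and if and only if $\Psi(t)/t^{\nu_1-\nu_0}\to\infty$ when $\nu_0<\nu_1$. To cover all decisive sequences when $r\ge2$, one must add \eqref{doubling}.

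\section{Conclusions}\label{concl}
Up to constant factors, a mixing distribution affects all of these Bayes factors only through the truncated moment $\Psi$. The precise test depends on $\Psi(R)$, and the one-sided test on $\Psi(R)/\Psi(R/d)$. This explains why the same moment condition appears in both problems. It also explains why conjugate priors, for which $\Psi$ is bounded, fail in both when the hypotheses share a variance prior.

For multivariate one-sided tests, a moment that only just diverges is not enough. A polynomial tail strictly heavier than the critical one gives consistency along every decisive sequence.

\appendix

\section{Proof of Lemma \ref{key}}\label{appA}
Since $\I$ and $\Omega$ are positive definite, replacing both by the identity matrix changes the integrand of \eqref{Mg} by at most a constant factor. Put $\kappa=g/(1+g)=1-G^{-2}$ and $u=\sqrt\kappa\,\hth$. Substitute $\theta=\sqrt\kappa\,z$, which maps the cone $C$ onto itself. Expanding the squares gives
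\[
|\theta-\hth|^2+|\theta|^2/g=R^2/G^2+|z-u|^2 .
\]
As $g^{-r/2}\kappa^{r/2}=G^{-r}$, it follows that
\[
M_g(C)\asymp G^{-r}\int_C\left(S+R^2/G^2+|z-u|^2\right)^{-(m+r)/2}\dd z .
\]

Let $p$ be a point of the closure of $C$ nearest to $u$, so that $|p-u|=\sqrt\kappa\,d_C$. For $z\in C$ we have $|p-u|\le|z-u|$, and the triangle inequality gives
\[
|z-u|\le|p-u|+|z-p|\le3|z-u| .
\]
Hence $|z-u|^2\asymp\kappa d_C^2+|z-p|^2$ on $C$. With $A=S+R^2/G^2+\kappa d_C^2$, we get
\[
M_g(C)\asymp G^{-r}\int_C\left(A+|z-p|^2\right)^{-(m+r)/2}\dd z .
\]

The set $C$ contains an open orthant with vertex $p$: the negative one if $C=\Theta_-$, and the positive one otherwise. By symmetry, the last integral lies between $2^{-r}$ and $1$ times the same integral over $\Rr$. By scaling, the integral over $\Rr$ is a finite constant times $A^{-m/2}$.

Finally $d_C\le R$, because $0$ is in the closure of $C$. Therefore $d_C^2=\kappa d_C^2+d_C^2/G^2\le A$, and so $A\asymp\max\{S,d_C^2,R^2/G^2\}$. \hfill$\square$

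\section{Proof of Lemma \ref{tail}}\label{appB}
Let $\Psi_\alpha$ be the function $\Psi$ for the density $(\alpha-1)(1+g)^{-\alpha}$, and put $\beta=m-r+2-2\alpha$, so that $\beta<m$. Using $G$ as the variable of integration,
\begin{equation}\label{Psialpha}
\frac{\Psi_\alpha(t)}{2(\alpha-1)}=\int_1^tG^{\beta-1}\dd G+\frac{t^\beta}{m-\beta}
\asymp\begin{cases}t^\beta,&\beta>0,\\ 1+\log t,&\beta=0,\\ 1,&\beta<0.\end{cases}
\end{equation}
A bounded range of $g$ contributes a bounded amount to $\Psi$ and to $\Psi_\alpha$, and both functions are bounded away from zero. The tail assumptions thus give $\Psi\gtrsim\Psi_\alpha$ in part 1 and $\Psi\lesssim\Psi_\alpha$ in part 2.

Now $\alpha<\alpha_0$ is equivalent to $\beta>\nu_1-\nu_0$, and $\nu_1-\nu_0>0$. So $\Psi(t)/t^{\nu_1-\nu_0}$ tends to infinity in part 1 and is bounded in part 2. Apply \eqref{Bprecise}. \hfill$\square$

\section{Proof of Lemmas \ref{ind} and \ref{indone}}\label{appC}
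Let $Q$ be the $N_r(0,\Omega)$ distribution. By \eqref{lik}, a set $C$ now contributes to the marginal likelihood a fixed constant times
\[
(S+\|\hth\|^2)^{-m/2}\int_C\left(\frac{S+\|\hth\|^2}{S+\|\theta-\hth\|^2}\right)^{m/2}Q(\mathrm{d}\theta).
\]
The fraction tends to $1$ for each $\theta$ as $R\to\infty$, and it is at most $2+2\|\theta\|^2/S$. By dominated convergence, the integral tends to $Q(C)$.

For $C=\Rr$ this gives $B_{10}\sim C_2\|\hth\|^{\nu_0-\nu_1}$ with a constant $C_2>0$. When the variance priors coincide, the constants in the two marginal likelihoods are equal and $C_2=1$. For $C=\Theta_\pm$, the limits $Q(\Theta_\pm)$ cancel the normalizing constants $P_\pm$ of the truncated priors, so $B_{10}\to1$. \hfill$\square$

\section{Proof of Lemmas \ref{adapt} and \ref{adaptone}}\label{appD}
For $R>1$, choose $g=R^2-1$, so that $G=R$. Lemma \ref{key} gives $M_g(C)\asymp G^{-r}\max\{1,d_C\}^{-m}$. For this $g$, the precise test has $B_{10}\asymp R^{m_0-r}$, which tends to infinity because $n>r+r_2$. The one-sided test has $B\asymp d^m$ for $d\ge1$, which tends to infinity along decisive sequences. Maximizing over $g$ can only increase either quantity. \hfill$\square$

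\section{Proof of Lemma \ref{conjone}}\label{appE}
For $g=1$, Lemma \ref{key} and $d_C\le R$ show that $M_1(\Theta_-)$ and $M_1(\Theta_+)$ are both of order $\max\{\sqrt S,R\}^{-m}$, with constants free of $y$. This proves the first claim.

For $\hth=kv$, substitute $\theta=kz$ in \eqref{Mg} and complete the square:
\[
k^mM_1(C)=\int_C\left(S/k^2+q+(z-V\I v)'V^{-1}(z-V\I v)\right)^{-(m+r)/2}\dd z .
\]
As $k\to\infty$, the integrand increases to the kernel of a Student density with $m$ degrees of freedom, location $V\I v$ and scale matrix $qV/m$. Apply monotone convergence to $M_1(\Theta_-)$ and $M_1(\Rr)$, and put $\xi=\sqrt{m/q}\,z$. \hfill$\square$

\section{Proof of Lemma \ref{mixone}}\label{appF}
We use \eqref{Bone}. If $\mu<\infty$, then $B\lesssim\mu/\Psi(1)$. Along a regular sequence $R/d$ is bounded, so $B\asymp\Psi(R)$, and $\Psi(R)\to\mu$. This proves part 1.

If \eqref{doubling} holds, then $d\ge L^j$ implies $\Psi(R)\ge2^j\Psi(R/d)$. Hence $B\to\infty$ whenever $d\to\infty$. If \eqref{doubling} fails, then for each integer $k\ge2$ there is a $t_k\ge1$ with $\Psi(kt_k)<2\Psi(t_k)$. The decisive sequence
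\[
\hth=\left(k,\,-k\sqrt{t_k^2-1},\,0,\dots,0\right)'
\]
has $d=k$ and $R=kt_k$, so $B$ stays bounded along it.

For the stated polynomial tails, Appendix \ref{appB} gives $\Psi(t)\asymp t^\beta$ with $\beta>0$. Then \eqref{doubling} holds for large $L$. \hfill$\square$

\begin{thebibliography}{9}
\bibitem[Bingham et al.(1987)]{BGT}
Bingham, N. H., Goldie, C. M., and Teugels, J. L. (1987). \emph{Regular Variation}. Cambridge University Press.

\bibitem[Gronau et al.(2020)]{Gronau}
Gronau, Q. F., Ly, A., and Wagenmakers, E.-J. (2020). Informed Bayesian $t$-tests. \emph{The American Statistician}, 74, 137--143. arXiv:1704.02479.

\bibitem[Jeffreys(1961)]{Jeffreys}
Jeffreys, H. (1961). \emph{Theory of Probability} (3rd ed.). Oxford University Press.

\bibitem[Liang et al.(2008)]{Liang}
Liang, F., Paulo, R., Molina, G., Clyde, M. A., and Berger, J. O. (2008). Mixtures of $g$ priors for Bayesian variable selection. \emph{Journal of the American Statistical Association}, 103, 410--423.

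\bibitem[Mulder(2014)]{Mulder}
Mulder, J. (2014). Bayes factors for testing inequality constrained hypotheses: Issues with prior specification. \emph{British Journal of Mathematical and Statistical Psychology}, 67, 153--171.

\bibitem[Mulder et al.(2017)]{MBPB}
Mulder, J., Berger, J. O., Pe\~na, V., and Bayarri, M. J. (2017). On the ubiquity of information inconsistency for conjugate priors. arXiv:1710.09700.

\bibitem[Porwal and Rodriguez(2024)]{Porwal}
Porwal, A., and Rodriguez, A. (2024). Dirichlet process mixtures of block $g$ priors for model selection and prediction in linear models. arXiv:2411.00471.

\bibitem[Som et al.(2016)]{Som}
Som, A., Hans, C. M., and MacEachern, S. N. (2016). A conditional Lindley paradox in Bayesian linear models. \emph{Biometrika}, 103, 993--999. See also arXiv:1406.6419.

\bibitem[Zellner and Siow(1980)]{ZS}
Zellner, A., and Siow, A. (1980). Posterior odds ratios for selected regression hypotheses. In \emph{Bayesian Statistics} (pp.\ 585--603). Valencia University Press.
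\end{thebibliography}

\end{document}
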